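# String-Localized Sectors in Massless Quantum Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Representations that are equivalent to the vacuum outside every spacelike cone are studied in spacetime dimension at least three. Consider a local net with essential duality that is dilation covariant, or is Poincaré covariant and describes massless particles. We show that it has continuum many irreducible positive energy representations of this kind that cannot be localized in any bounded region. All of them have infinite statistics. For the free Dirac field, a Bogoliubov endomorphism that can be transported into every cone is implementable if the mass is positive or the index is finite. At mass zero there are transportable Bogoliubov endomorphisms that violate the Shale–Stinespring condition.

## 1 Introduction

The theory of superselection sectors rests on two selection criteria. Doplicher, Haag and Roberts (DHR) [12] require a representation to be equivalent to the vacuum on the spacelike complement of a double cone. Buchholz and Fredenhagen (BF) [9] require this on the spacelike complement of every spacelike cone, and they derived their condition for massive particles. Charges of the second kind occur on the lattice [18, 24]. To our knowledge, no relativistic theory in three or more dimensions has been shown to possess an irreducible positive energy BF sector that is not a DHR sector.

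A related question is whether infinite statistics occurs in these dimensions. Fredenhagen excluded it for massive particles [16], while examples are known in low-dimensional conformal field theory [17].

Binnenhei [4] proposed to construct localized endomorphisms of free Fermi fields from non-surjective Bogoliubov transformations, and gave a two-dimensional example in [5]. He proved that such a transformation is implemented by a Hilbert space of isometries exactly when it satisfies the Shale–Stinespring condition. Implementable endomorphisms reach only the sectors already contained in Fock space. Sector theory, however, asks only that an endomorphism be localized and transportable, which leaves room for more.

We show that this room is used in massless theories, free or interacting. The hypotheses are locality, the spectrum condition, a unique vacuum and essential duality, together with either massless particles in a Poincaré covariant theory or dilation covariance. Then there are continuum many irreducible positive energy sectors that satisfy the BF criterion and violate the DHR criterion, and their statistics is infinite (Theorem 4.3). This covers the free Maxwell field, the observables of massless Dirac fields, conformal field theories, and any theory of photons or Goldstone bosons that fulfils the axioms.

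The sectors are built from soft excitations. An excitation of large wavelength $\lambda$ can be approximately created from inside any given cone, by operators whose norms do not grow with $\lambda$. If $\lambda$ is chosen at random among sufficiently many values, the excitation becomes almost invisible outside the cone. Outside a double cone it remains almost perfectly visible. We store the random choice made at one step in the next, softer excitation. This makes the limit representation irreducible.

Infrared representations with positive energy were constructed by Doplicher and Spera [13] for the massless spinor field, using partially occupied soft modes, and by Buchholz and Doplicher [8] for interacting theories. These works do not establish localization in spacelike cones. Kunhardt [21] showed that certain sectors of the massless scalar field satisfy the BF criterion relative to an infravacuum, but not relative to the vacuum.

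Several of our tools have older sources. The induction is in the spirit of Glimm's theorem [19] and Voiculescu's theorem [26], with normality on infinitely many von Neumann algebras as an additional constraint. The cluster estimates are of the type used in [2, 7]. The relation between the Jones index and hidden information is taken from [15].

Our sectors are translation covariant, and we do not claim Lorentz covariance. The construction of string-localized charges with finite statistics, in particular of relativistic anyons (cf. [23]), remains open.

Section 2 fixes the assumptions. In Section 3 we obtain soft excitations from massless particles and determine from where they can be seen. Section 4 contains the construction of the sectors and the main theorem. In Section 5 we return to the CAR algebra and compare transportability with implementability.

## 2 Preliminaries

We work in Minkowski space $\mathbb R^d$ with $d\ge3$. Double cones are denoted by $O$, and $O_r:=\{|x^0|+|\vec x|<r\}$. The spacelike complement of a region $R$ is $R'$.

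A *spacelike cone* is a set $C=a+C_0$ with $C_0=\bigcup_{\lambda>0}\lambda O$, where the closure of $O$ is spacelike to the origin. Thus $C_0$ is an open convex cone of spacelike vectors. We use the following elementary facts.

* Every bounded set can be translated into $C_0$. If $K\subset C_0$ is compact, then $\lambda K\subset C$ for large $\lambda$.
* If $K$ is a compact set of spacelike vectors, then $\lambda K$ is spacelike to any given bounded set for large $\lambda$.
* The cone $a-C_0$ is spacelike to $C$, and every double cone is spacelike to some spacelike cone.
* There is a sequence $C_1,C_2,\dots$ of spacelike cones such that every spacelike cone contains some $C_j$.

A *net* is an assignment $O\mapsto\mathfrak A(O)$ of von Neumann algebras on a separable Hilbert space $\mathcal H$ with the three properties below. For unbounded $R$ we let $\mathfrak A(R)$ be the C\*-algebra generated by the $\mathfrak A(O)$ with $O\subset R$, and we put $\mathfrak A:=\mathfrak A(\mathbb R^d)$.

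1. The assignment is isotonous, and algebras of spacelike separated double cones commute.
2. There is a continuous unitary representation $U(x)=e^{i\mathsf Px}$ of the translations, with spectrum in the closed forward light cone $\overline V_+$, such that $\alpha_x:=\mathrm{Ad}\,U(x)$ maps $\mathfrak A(O)$ onto $\mathfrak A(O+x)$. The invariant vectors are the multiples of a unit vector $\Omega$. This vector is cyclic for $\mathfrak A$, and $\mathcal H\ne\mathbb C\Omega$.
3. (Essential duality.) The commutants $\mathfrak A(O')'$ and $\mathfrak A(\tilde O')'$ commute if $O$ and $\tilde O$ are spacelike separated.

Property 3 follows from duality for wedges, and so holds for nets generated by Wightman fields [6]. We write $\omega:=\langle\Omega,\cdot\,\Omega\rangle$ and $H:=\mathsf P^0$. The spectral measures of $\mathsf P$ and $H$ are $E$ and $E_H$. The defining representation $\pi_0$ is irreducible [20].

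A representation $\pi$ satisfies the *BF criterion* if
$$\pi|_{\mathfrak A(C')}\simeq\pi_0|_{\mathfrak A(C')}\quad\text{for every spacelike cone }C,$$
where $\simeq$ denotes unitary equivalence. The *DHR criterion* requires $\pi|_{\mathfrak A(O')}\simeq\pi_0|_{\mathfrak A(O')}$ at least for large double cones $O$.

We set
$$\mathcal M(C):=\mathfrak A(C')'',\qquad \mathcal N(C):=\mathfrak A(C)'',\qquad\mathcal M_j:=\mathcal M(C_j).$$
The algebras $\mathcal M(C)$ and $\mathcal N(C)$ commute. Each of them, and each $\mathfrak A(O)$, lies in some $\mathcal M_j$. Let $\mathfrak D$ be the C\*-algebra generated by all $\mathcal M_j$ and all $U(x)$. It contains $\mathfrak A$.

Call a bounded sequence $(X_k)$ of operators *escaping* if each local observable commutes with $X_k$ for large $k$. Irreducibility of $\pi_0$ and cyclicity of $\Omega$ give, for such sequences,
$$X_k-\omega(X_k)\to0\ \text{ weakly},\qquad X_k\Omega\to0\ \Longrightarrow\ X_k\to0\ \text{ strongly}.\tag{1}$$

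We also use the Reeh–Schlieder argument: if the Fourier transform of a finite complex measure on $\overline V_+$ vanishes on a non-empty open set, then the measure is zero.

**Lemma 2.1.** *The vector $\Omega$ is separating for $\mathcal M(C)$, and $\mathcal N(C)$ is properly infinite.*

*Proof.* Let $\xi\perp\mathcal N(C)\Omega$ and let $L$ be local. Then $\langle\xi,U(x)L\Omega\rangle$ vanishes for $x$ in an open set, hence for $x=0$. So $\Omega$ is cyclic for $\mathcal N(C)$ and separating for $\mathcal M(C)$.

If $\mathcal N(C)$ were not properly infinite, it would have a normal tracial state $\tau$. For $e\in C_0$ and local $L$, (1) gives $\tau(\alpha_{ke}(L))\to\omega(L)$. Then $\omega$ would be a trace on $\mathfrak A''=\mathfrak B(\mathcal H)$, which forces $\dim\mathcal H=1$. □

**Lemma 2.2.** *Let $\mathcal R$ be a von Neumann algebra, and let $\xi,\eta$ be unit vectors with $|\langle\xi,T\eta\rangle|\le\varepsilon\|T\|$ for all $T\in\mathcal R'$. Then the vector states of $\xi$ and $\eta$ on $\mathcal R$ have norm distance at least $2-2\varepsilon$.*

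*Proof.* Let $\xi_+,\eta_+$ represent these states in the natural cone of a standard form of $\mathcal R$. There are partially isometric intertwiners $v,w$ with $v\xi=\xi_+$ and $w\eta=\eta_+$. Since $v^*w\in\mathcal R'$, we have $\|\xi_+-\eta_+\|^2\ge2-2\varepsilon$. By the Powers–Størmer–Araki inequality, the left side is at most the distance of the states [25, Chapter IX]. □

## 3 Soft Modes

**Definition 3.1.** A net has *soft modes* if there are a double cone $O$, a compact interval $I\subset(0,\infty)$, numbers $\lambda_k\to\infty$ and uniformly bounded operators $F_k\in\mathfrak A(\lambda_kO)$ such that
$$\inf_k\|E_H(\lambda_k^{-1}I)F_k\Omega\|>0 .$$

This is an infrared version of the non-triviality of scaling limits considered by Buchholz and Verch [10].

*Example.* Suppose that the net is dilation covariant. This means that there are unitaries $D(\lambda)$ that fix $\Omega$ and carry $\mathfrak A(O)$ to $\mathfrak A(\lambda O)$ and $U(x)$ to $U(\lambda x)$. Choose a local $F$ and an interval $I$ with $E_H(I)F\Omega\ne0$. Then $F_k:=D(k)FD(k)^*$ shows that the net has soft modes.

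### 3.1 Soft Modes from Massless Particles

A net is *Poincaré covariant* if $U$ extends to a representation of the connected Poincaré group, or of its covering group, that fixes $\Omega$ and acts covariantly. It has *massless particles* if
$$E(\{p\ |\ p^2=0,\ p^0>0\})\neq0 .$$

Smearing an observable over a large region produces soft particle states. The difficulty is to keep the operators bounded once these states are normalized. We smear only over a disc transverse to the motion of a particle, where clustering controls the fourth moment, and then apply a boost.

**Proposition 3.2.** *A Poincaré covariant net with massless particles has soft modes.*

*Proof.* Put $\nu:=d-2\ge1$ and $N:=2\nu+1$. Choose a selfadjoint local $A_0$ such that $A_0\Omega$ has a non-zero massless component. After smearing in time we may assume that $t\mapsto\alpha_t(A_0)$ is smooth in norm. Let $A$ be its $N$-th derivative at $0$, and choose $R$ with $A,A_0\in\mathfrak A(O_R)$. Since $A\Omega=(iH)^NA_0\Omega$, there are $0<a<b$ such that $A\Omega$ has positive spectral weight on $\{p^2=0,\ a\le p^0\le b\}$.

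*Step 1: clustering.* Suppose that $Y$ commutes with $\alpha_t(A_0)$ for $|t|<\tau$. The functions $\omega(Y\alpha_t(A_0))$ and $\omega(\alpha_t(A_0)Y)$ extend analytically to the upper and the lower half plane, respectively. They are bounded there by $\|A_0\|\|Y\|$, and they agree on $(-\tau,\tau)$. Together they define an analytic function on the disc of radius $\tau$, so Cauchy's estimate gives
$$|\omega(AY)|\le N!\,\tau^{-N}\|A_0\|\|Y\|.\tag{2}$$

For points $y_1,\dots,y_4$ at time zero let $r:=\max_i\min_{l\ne i}|y_i-y_l|$. If $r>4R$, one of the operators $\alpha_{y_i}(A)$ commutes with the other three, and (2) applies to it with $\tau=r-2R$. Hence, for all configurations,
$$|\omega(\alpha_{y_1}(A)\cdots\alpha_{y_4}(A))|\le c\,(1+r)^{-N}.\tag{3}$$

*Step 2: the fourth moment.* Let $\theta$ be a spatial unit vector and let $\lambda\ge1$. Let $D$ be the $\nu$-dimensional spatial disc of radius $\lambda$, centred at $0$ and orthogonal to $\theta$. Put
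$$B:=\lambda^{-\nu/2}\int_D\alpha_y(A)\,d^\nu y .$$
All constants below are independent of $\theta$ and $\lambda$.

If $r\le t$, then two of the four points can be selected so that each of the others lies within distance $3t$ of one of them. These configurations therefore have volume at most $c\lambda^{2\nu}t^{2\nu}$ in $D^4$. Since $N>2\nu$, summing (3) over dyadic ranges of $r$ yields $\omega(B^4)\le c_1^2$.

*Step 3: the second moment.* For large $\lambda$, the sphere $S^\nu$ of spatial directions is covered by at most $c\lambda^\nu$ caps of angular radius $(b\lambda)^{-1}$. For a cap, let $\Delta$ be the set of lightlike momenta with $a\le p^0\le b$ and direction in that cap. For at least one cap we have $\|E(\Delta)A\Omega\|^2\ge c'\lambda^{-\nu}$, where $c'>0$. Take $\theta$ to be its centre.

On $\Delta$ the transverse momentum satisfies $|p_\perp|\le1/\lambda$, so $|\int_De^{ipy}d^\nu y|\ge\cos(1)\operatorname{vol}D$. It follows that $\|E(\Delta)B\Omega\|\ge c_2>0$.

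Put $K:=2c_1/c_2$ and $B':=B\,\mathbf 1_{[-K,K]}(B)$. Then $\|(B-B')\Omega\|^2\le\omega(B^4)/K^2$, and therefore
$$\|B'\|\le K,\qquad\|E(\Delta)B'\Omega\|\ge c_2/2 .$$

*Step 4: the boost.* Write $p_\pm:=p^0\pm\theta\cdot\vec p$. Let $\Lambda$ be the boost that divides $p_+$ by $\lambda$ and multiplies $p_-$ by $\lambda$. For large $\lambda$ and $p\in\Delta$ we have $a\le p_+\le2b$ and $p_-=|p_\perp|^2/p_+\le(a\lambda^2)^{-1}$. So the energies in $\Lambda\Delta$ lie in $\lambda^{-1}I$, where $I:=[a/2,\ b+1/(2a)]$.

The map $\Lambda$ fixes $D$ pointwise and has Euclidean norm $\lambda$. Hence $\Lambda(O_R+D)\subset\lambda O$ for a fixed double cone $O$. The operators $U(\Lambda)B'U(\Lambda)^*\in\mathfrak A(\lambda O)$ now fulfil Definition 3.1. □

### 3.2 Visibility of Soft Modes

We first show that soft states cannot be created from a fixed bounded region. This is the only place where essential duality is used.

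**Lemma 3.3.** *For every double cone $O$ and every compact interval $I\subset(0,\infty)$ there is a constant $c$ such that*
$$\|E_H(\lambda^{-1}I)T\Omega\|^2\le c\,\lambda^{2-d}\|T\|^2,\qquad T\in\mathfrak A(O')',\ \lambda\ge1 .$$

*Proof.* Let $I=[a,b]$ and $s:=d-1$. We may assume $T=T^*$ and $\|T\|\le1$. Choose real test functions $h$ on $\mathbb R$ and $u$ on $\mathbb R^s$, of compact support, whose Fourier transforms have modulus at least $1$ on the balls of radius $b$. Put
$$T_\lambda:=\lambda^{-s}\int h(t)\,u(\vec x/\lambda)\,\alpha_{(t,\vec x)}(T)\,dt\,d^sx .$$
Its time derivative $\dot T_\lambda$ is obtained by replacing $h$ with $-h'$.

By essential duality, only pairs of points at bounded distance contribute to $[T_\lambda,\dot T_\lambda]$. Hence
$$2\langle T_\lambda\Omega,HT_\lambda\Omega\rangle=|\omega([T_\lambda,\dot T_\lambda])|\le c\,\lambda^{-s}.$$
By the spectrum condition and the choice of $h$ and $u$, the left side is at least $(2a/\lambda)\|E_H(\lambda^{-1}I)T\Omega\|^2$. □

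**Proposition 3.4.** *If the net has soft modes, there are bounded sequences $(A_k)$ and $(Y_k)$ in $\mathfrak A$ with the following properties.*

a) *$XA_k-A_kX\to0$ strongly for every $X\in\mathfrak D$.*

b) *$0\le Y_k\le1$, and for each double cone $O$ one has $Y_k\in\mathfrak A(O')$ for large $k$. Moreover $Y_k\to0$ and $(1-Y_k)A_k\to0$ strongly.*

c) *$A_k\to0$ and $A_k^*A_l-\delta_{kl}1\to0$ weakly as $k,l\to\infty$.*

*Proof.* Let $O,I,\lambda_k,F_k$ be as in Definition 3.1. Choose $g\in C_c^\infty(\mathbb R^d)$ whose Fourier transform $\hat g(p)=\int g(x)e^{ipx}dx$ vanishes at $0$ and has modulus at least $1$ on $\{p\in\overline V_+\,|\,p^0\in I\}$. A large multiple of the time derivative of a narrow bump function will do. After translating $g$, we may assume that $O+\operatorname{supp}g$ lies in a double cone $\hat O$ whose closure is spacelike to the origin. Put
$$A_k:=\|\hat g(\lambda_k\mathsf P)F_k\Omega\|^{-1}\int g(x)\,\alpha_{\lambda_kx}(F_k)\,dx\ \in\ \mathfrak A(\lambda_k\hat O).$$
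This is an escaping sequence with $\|A_k\Omega\|=1$, and $\|\alpha_x(A_k)-A_k\|\to0$ for each $x$.

Since $\hat g$ vanishes at $0$ and at infinity, for each $\varepsilon>0$ there is a compact interval $I_\varepsilon\subset(0,\infty)$ with
$$\|(1-E_H(\lambda_k^{-1}I_\varepsilon))A_k\Omega\|\le\varepsilon\quad\text{for all }k.\tag{4}$$
In particular, the spectral measures of $\lambda_k\mathsf P$ in the vectors $A_k\Omega$ are tight. Passing to a subsequence, we assume that they converge weakly to a probability measure $\mu$ on $\overline V_+$.

a) Fix a spacelike cone $C=a+C_0$ and $0<\varepsilon<1$. The points $x$ for which the closure of $\hat O+x$ lies in $C_0$ form a non-empty open set. By the Reeh–Schlieder argument, the corresponding functions $p\mapsto e^{ipx}$ are total in $L^2(\mu)$. Choose a finite combination $q=\sum_lc_le^{ipx_l}$ of them with $\|q-1\|_{L^2(\mu)}<\varepsilon$, and put
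$$B_k:=\sum_lc_l\,\alpha_{\lambda_kx_l}(A_k).$$
The sequence $(B_k)$ is escaping. For large $k$ we have $B_k\in\mathfrak A(C)$ and $\|(B_k-A_k)\Omega\|<\varepsilon$. By (1), $B_k^*B_k\to\|q\|^2\,1$ weakly.

Let $X\in\mathcal M(C)$ and let $L,L'$ be local, all of norm at most $1$. For large $k$, the number $\langle A_kL\Omega,XA_kL'\Omega\rangle$ differs by at most $3\varepsilon$ from
$$\langle B_kL\Omega,XB_kL'\Omega\rangle=\langle B_k^*B_kL\Omega,XL'\Omega\rangle .$$
The right side converges to $\|q\|^2\langle L\Omega,XL'\Omega\rangle$. Since $\varepsilon$ was arbitrary,
$$A_k^*XA_k\to X\ \text{ weakly},\qquad X\in\mathcal M(C).\tag{5}$$

Now expand $\|(XA_k-A_kX)\xi\|^2$ and apply (5) to $X^*X$, $X$ and $1$. This gives a) for $X\in\mathcal M(C)$. It also holds for $X=U(x)$. The operators satisfying a) form a norm closed algebra, which therefore contains $\mathfrak D$.

b) By (4) and Lemma 3.3,
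$$\varepsilon_k(r):=\sup\{|\langle A_k\Omega,T\Omega\rangle|\ :\ T\in\mathfrak A(O_r')',\ \|T\|\le1\}$$
tends to $0$ for each $r$. Choose $r_k\to\infty$ so slowly that $\varepsilon_k(r_k)\to0$. Lemma 2.2 and Kaplansky's density theorem provide $Y_k\in\mathfrak A(O_{r_k}')$ with $0\le Y_k\le1$ and
$$\langle A_k\Omega,Y_kA_k\Omega\rangle-\omega(Y_k)\to1 .$$
Thus $Y_k\Omega\to0$ and $(1-Y_k)A_k\Omega\to0$. Both sequences of operators are escaping, so b) follows from (1).

c) Writing $A_k=Y_kA_k+(1-Y_k)A_k$ and using b), we get $A_k\to0$ weakly. By (5), $A_k^*A_k\to1$ weakly. Let $(\xi_i)$ be dense in $\mathcal H$. A further subsequence satisfies $|\langle A_k\xi_i,A_l\xi_j\rangle|\le1/l$ whenever $k<l$ and $i,j\le l$. This gives c). □

## 4 Construction of String-Localized Sectors

Throughout this section the net has soft modes.

Let $\mathcal H^\infty$ be the algebraic direct sum of countably many copies of $\mathcal H$. We write $\tilde X$ for the diagonal action of $X\in\mathfrak B(\mathcal H)$, and $\Omega_a$ for the vacuum vector in the $a$-th copy. If $G\subset\mathcal H^\infty$ is finite dimensional, $\Phi_G(X)\in\mathfrak B(G)$ denotes the compression of $\tilde X$ to $G$.

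For $n\in\mathbb N$ and a finite set $\mathcal X\subset\mathfrak A$, let $\mathcal S(n,\mathcal X)$ be the union of $\mathcal X$, the unit balls of $\mathcal M_1,\dots,\mathcal M_n$, and $\{U(x)\,:\,|x|\le n\}$. Here $|x|$ is the Euclidean norm.

### 4.1 The Inductive Step

The next lemma encodes $G$ in a soft excitation. The encoding is almost invisible to finitely many of the $\mathcal M_j$, but it makes every operator on $G$ observable.

**Lemma 4.1.** *Let $G,\hat G\subset\mathcal H^\infty$ be finite dimensional. Let $n$, $\mathcal X$, a double cone $O$ and $\delta>0$ be given. Then there are an isometry $J:G\to\mathcal H^\infty$ and an operator $Q\in\mathfrak A(O')$ with $0\le Q\le1$ such that:*

a) *$\|J^*\tilde XJ-\Phi_G(X)\|\le\delta$ for all $X\in\mathcal S(n,\mathcal X)$;*

b) *the operators $J^*\tilde XJ$ with $X\in\mathfrak A$, $\|X\|\le1$, are dense in the unit ball of $\mathfrak B(G)$;*

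c) *$J^*\tilde QJ\ge1-\delta$ and $\|\Phi_{\hat G}(Q)\|\le\delta$.*

*Proof.* Choose $r$ with $G\subset\mathcal H^r$. Using the sequences of Proposition 3.4, define $T_i:G\to\mathcal H$ and $y_i\in\mathfrak A$ by
$$T_i(\xi_1,\dots,\xi_r):=\sum_{a=1}^rA_{ri+a}\xi_a,\qquad y_i:=\sum_{a=1}^rY_{ri+a}.$$
That proposition gives
$$T_i^*XT_i\to\Phi_G(X)\ \ (X\in\mathfrak D),\qquad T_i\to0\text{ weakly},\qquad y_i\to0\text{ strongly}.\tag{6}$$

Let $b:=\sup\|A_k\|$, and fix $\gamma>0$ with $rb\sqrt\gamma\le\sqrt\delta/2$. For a finite set $\Sigma$ of indices put
$$y:=\sum_{i\in\Sigma}y_i,\qquad Q_\Sigma:=y(\gamma+y)^{-1}.$$
If $k=ri+a$ with $i\in\Sigma$ and $1\le a\le r$, then $y\ge Y_k$, and so
$$1-Q_\Sigma=\gamma(\gamma+y)^{-1}\le\gamma(\gamma+Y_k)^{-1}\le\gamma+1-Y_k .$$
By Proposition 3.4 b), there are numbers $\varepsilon_i\to0$, independent of $\Sigma$, with
$$\|(1-Q_\Sigma)^{1/2}T_i\|\le rb\sqrt\gamma+\varepsilon_i,\qquad i\in\Sigma.\tag{7}$$

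Statements (6) and (7) survive passing to a subsequence and changing the $T_i$ by operators that tend to $0$ in norm. We may therefore assume that the $T_i$ are isometries with mutually orthogonal ranges. Indeed, let $e$ be the finite rank projection onto the span of the ranges already chosen. For large $i$, the isometric part of $(1-e)T_i$ is arbitrarily close to $T_i$, by (6).

For $X=U(x)$ the convergence in (6) is locally uniform in $x$, by Lévy's continuity theorem. After thinning out the sequence once more, we have $\sum_i\|\Phi_{\hat G}(y_i)\|\le\gamma\delta$, and every remaining index $i$ satisfies
$$\varepsilon_i\le\sqrt\delta/2,\qquad y_i\in\mathfrak A(O'),\qquad\|T_i^*XT_i-\Phi_G(X)\|\le\delta$$
for $X\in\mathcal X$ and for $X=U(x)$ with $|x|\le n$.

The restrictions of the map $X\mapsto T_i^*XT_i$ to $\mathcal M_1,\dots,\mathcal M_n$ form an element of the Banach space $\bigoplus_{j\le n}(\mathcal M_j)_*\otimes\mathfrak B(G)$. By (6), these elements converge weakly to the one defined by $\Phi_G$. By Mazur's theorem there are a finite set $\Sigma$ and weights $t_i\ge0$ with $\sum_{i\in\Sigma}t_i=1$ such that
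$$\Big\|\sum_{i\in\Sigma}t_i\,T_i^*XT_i-\Phi_G(X)\Big\|\le\delta$$
on the unit balls of $\mathcal M_1,\dots,\mathcal M_n$. Define
$$J\xi:=(\sqrt{t_i}\,T_i\xi)_{i\in\Sigma},\qquad Q:=Q_\Sigma .$$
Then $J^*\tilde XJ=\sum t_iT_i^*XT_i$, which gives a). Part c) follows from (7) and from $Q\le y/\gamma$.

Finally let $Z\in\mathfrak B(G)$ be a contraction. Since the $T_i$ have orthogonal ranges, $X:=\sum_{i\in\Sigma}T_iZT_i^*$ is a contraction on $\mathcal H$ with $J^*\tilde XJ=Z$. The unit ball of $\mathfrak A$ is strongly dense in that of $\mathfrak B(\mathcal H)$, so b) follows. □

### 4.2 The Limit Representations

We regard the positive integers as a binary tree in which $n\ge2$ has the parent $n^-:=\lfloor n/2\rfloor$. Start with $G_1:=\mathbb C\Omega_1$ and $\mathcal X_1:=\emptyset$.

Fix a sequence $(u_l)$ of unitaries, closed under adjoints. It consists of the $U(x)$ with $x\in\mathbb Q^d$ and of a countable strongly dense subset of the unitary group of each $\mathcal M_j$.

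For $n=2,3,\dots$ apply Lemma 4.1 with
$$G=G_{n^-},\quad\hat G=G_1+\dots+G_{n-1},\quad\mathcal X=\mathcal X_{n-1},\quad O=O_n,\quad\delta=2^{-n}.$$
Call the resulting operators $J_n$ and $Q_n$. Then make the following choices.

* $\mathcal X_n$ consists of $\mathcal X_{n-1}$, of $Q_n$, and of finitely many contractions $X\in\mathfrak A$ for which the $J_n^*\tilde XJ_n$ are $2^{-n}$-dense in the unit ball of $\mathfrak B(G_{n^-})$.
* $G_n$ is spanned by $J_nG_{n^-}$, by the spaces $\tilde u_lJ_nG_{n^-}$ with $l\le n$, and by $\Omega_1,\dots,\Omega_n$.

We abbreviate $\Phi_n:=\Phi_{G_n}$ and $\mathcal S_n:=\mathcal S(n,\mathcal X_n)$.

Let $\beta$ be an infinite branch of the tree starting at $1$. There are continuum many branches, and two different ones have finite intersection. Let $\mathcal H_\beta$ be the Hilbert space inductive limit of the spaces $G_n$, $n\in\beta$, under the isometries $J_n$. It comes with isometries $\iota_n:G_n\to\mathcal H_\beta$ satisfying $\iota_nJ_n=\iota_{n^-}$, and their ranges increase to a dense subspace.

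Fix a free ultrafilter $\mathcal U$ on $\beta$ and put
$$\Pi(X):=\text{w-}\!\lim_{n\to\mathcal U}\iota_n\Phi_n(X)\iota_n^*,\qquad X\in\mathfrak B(\mathcal H).$$
This map is unital and completely positive. Adding up the errors in Lemma 4.1 a) along the branch gives the basic estimate
$$\|\iota_n^*\Pi(X)\iota_n-\Phi_n(X)\|\le2^{-n},\qquad n\in\beta,\ X\in\mathcal S_n.\tag{8}$$

**Lemma 4.2.** *The restriction of $\Pi$ to $\mathfrak D$ is a representation. It is normal and faithful on each $\mathcal M_j$. The operators $U_\beta(x):=\Pi(U(x))$ form a continuous unitary representation with spectrum in $\overline V_+$.*

*Proof.* Let $\xi$ be a unit vector in the range of some $\iota_m$. For large $n\in\beta$ write $\xi=\iota_n\xi_n$ with $\xi_n\in J_nG_{n^-}$.

By (8), the functional $\langle\xi,\Pi(\cdot)\xi\rangle$ is, on each $\mathcal M_j$, the norm limit of the normal states $\langle\xi_n,\Phi_n(\cdot)\xi_n\rangle$. So $\Pi$ is normal on $\mathcal M_j$. In the same way, $\langle\xi,U_\beta(x)\xi\rangle$ is a locally uniform limit of Fourier transforms of probability measures on $\overline V_+$. It is therefore such a Fourier transform itself.

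Fix $l$. For large $n\in\beta$ we have $u_l\in\mathcal S_n$ and $\tilde u_l\xi_n\in G_n$. Hence $\|\Phi_n(u_l)\xi_n\|=1$, and (8) gives $\|\Pi(u_l)\xi\|\ge1-2^{-n}$. So $\Pi(u_l)$ is an isometry. The same holds for $u_l^*$, so $\Pi(u_l)$ is unitary.

By Choi's theorem [11], the operators $X$ with $\Pi(X^*X)=\Pi(X)^*\Pi(X)$ and $\Pi(XX^*)=\Pi(X)\Pi(X)^*$ form a C\*-algebra on which $\Pi$ is multiplicative. This algebra contains all $u_l$. Thus $\Pi$ is multiplicative on a weakly dense \*-subalgebra of $\mathcal M_j$, and by normality on all of $\mathcal M_j$.

Furthermore, $U_\beta$ is weakly continuous on $\mathbb R^d$ and is a unitary representation on $\mathbb Q^d$. Hence it is a unitary representation of $\mathbb R^d$. Choi's algebra thus contains all generators of $\mathfrak D$.

By (8), $\langle\iota_n\Omega_1,\Pi(X)\iota_n\Omega_1\rangle\to\omega(X)$ for $X\in\mathcal M_j$. Faithfulness now follows from Lemma 2.1. □

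We put $\pi_\beta:=\Pi|_{\mathfrak A}$ and arrive at the main result.

**Theorem 4.3.** *Consider a net in dimension $d\ge3$ that has soft modes. This includes every Poincaré covariant net with massless particles and every dilation covariant net. Then the continuum many representations $\pi_\beta$ have the following properties.*

a) *Each $\pi_\beta$ is irreducible, locally normal and translation covariant, and satisfies the spectrum condition.*

b) *Each $\pi_\beta$ satisfies the BF criterion.*

c) *For every double cone $O$, the restrictions to $\mathfrak A(O')$ of $\pi_0$ and of all the $\pi_\beta$ are pairwise disjoint. In particular, the $\pi_\beta$ are pairwise inequivalent, and none satisfies the DHR criterion.*

d) *For every spacelike cone $C$, the inclusion $\pi_\beta(\mathfrak A(C))''\subset\pi_\beta(\mathfrak A(C'))'$ has infinite index. If the net satisfies Haag duality for spacelike cones, so that statistics is defined, then $\pi_\beta$ has infinite statistics.*

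*Proof.* a) By Lemma 4.2, only irreducibility remains to be shown. Let $Z$ be a contraction on $\mathcal H_\beta$ and let $n\in\beta$, $n\ge2$. There is a contraction $X_n\in\mathcal X_n$ such that $J_n^*\tilde X_nJ_n$ lies within $2^{-n}$ of $\iota_{n^-}^*Z\iota_{n^-}$. By (8),
$$\|\iota_{n^-}^*(\pi_\beta(X_n)-Z)\iota_{n^-}\|\le2^{1-n}.$$
Hence $\pi_\beta(X_n)\to Z$ weakly, and $\pi_\beta(\mathfrak A)''=\mathfrak B(\mathcal H_\beta)$.

b) The map $\Pi$ is a normal isomorphism of $\mathcal M(C)$ onto its image. The commutants of these two algebras contain $\mathcal N(C)$ and $\Pi(\mathcal N(C))$, respectively. So both commutants are properly infinite, by Lemma 2.1. An isomorphism between von Neumann algebras on separable Hilbert spaces with properly infinite commutants is spatial [25, Section V.3].

c) For $n\in\beta$ with $n\ge2$, Lemma 4.1 c) and (8) give $\iota_{n^-}^*\pi_\beta(Q_n)\iota_{n^-}\ge1-2^{1-n}$. Hence
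$$\pi_\beta(Q_n)\to1\quad\text{weakly, as }n\to\infty\text{ inside }\beta.$$

Now let $n\notin\beta$, and let $m$ be the largest element of $\beta$ below $n$. Then $\|\Phi_m(Q_n)\|\le2^{-n}$, because $G_m$ was part of $\hat G$ in step $n$. All later elements of $\beta$ exceed $n$, so their steps control $Q_n$. As in (8) we obtain $\|\iota_m^*\pi_\beta(Q_n)\iota_m\|\le2^{1-n}$. Since $m\to\infty$ with $n$,
$$\pi_\beta(Q_n)\to0\quad\text{weakly, as }n\to\infty\text{ outside }\beta.$$

Finally, $(Q_n)$ is escaping and $\omega(Q_n)\le2^{-n}$. So $\pi_0(Q_n)\to0$ weakly, by (1).

Let $\sigma$ be $\pi_0$, or $\pi_{\beta'}$ with $\beta'\neq\beta$. If $w$ intertwines the restrictions of $\sigma$ and $\pi_\beta$ to $\mathfrak A(O')$, then $\pi_\beta(Q_n)w=w\sigma(Q_n)$ for large $n$. Letting $n\to\infty$ inside $\beta$ gives $w=0$.

Part d) is proved in the next subsection. □

The limit of $Q_n$ along $\beta$ is thus a charge measured at spacelike infinity. It takes the value $1$ in $\pi_\beta$, and the value $0$ in the vacuum and in all other members of the family.

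### 4.3 Proof of Infinite Statistics

*End of the proof of Theorem 4.3.* Put $\mathcal R:=\Pi(\mathcal M(C))'$. The inclusion in d) is $\Pi(\mathcal N(C))\subset\mathcal R$. Finite index, in the sense of Pimsner and Popa, would provide a unital positive map $\mathcal E:\mathcal R\to\Pi(\mathcal N(C))$ and a number $\kappa>0$ with
$$\mathcal E(T)\ge\kappa T,\qquad 0\le T\in\mathcal R.\tag{9}$$
We show that no such map exists.

Fix $r\in\mathbb N$. For large $n\in\beta$ put $\xi_a^n:=\iota_n\Omega_a$, where $a=1,\dots,r$. By (8),
$$|\langle\xi^n_a,\Pi(X)\xi^n_b\rangle-\delta_{ab}\,\omega(X)|\le2^{-n}\|X\|,\qquad X\in\mathcal M(C)\cup\mathcal N(C).\tag{10}$$
Recall that $\Pi$ is isometric on both algebras. On the C\*-algebra of bounded sequences $(T_n)_{n\in\beta}$ in $\mathcal R$, define states
$$\varphi_a((T_n)):=\lim_{n\to\mathcal U}\langle\xi^n_a,T_n\xi^n_a\rangle,\qquad\psi((T_n)):=\lim_{n\to\mathcal U}\langle\xi^n_a,\mathcal E(T_n)\xi^n_a\rangle .$$

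By (10) for $\mathcal N(C)$, the state $\psi$ does not depend on $a$. So (9) gives $\psi\ge\kappa\varphi_a$ for all $a$. By (10) for $\mathcal M(C)$ and Lemma 2.2, we have $\|\varphi_a-\varphi_b\|=2$ for $a\ne b$. The support projections of the $\varphi_a$ in the bidual are therefore mutually orthogonal, and $\psi$ is at least $\kappa$ on each of them. Thus $r\kappa\le1$. Since $r$ was arbitrary, (9) is impossible.

It remains to see that finite statistics implies (9). This is the easy half of Longo's index–statistics relation [22], and we recall the argument. Assume Haag duality for spacelike cones, $\mathcal M(C)'=\mathcal N(C)$. The following facts are provided by [9].

* The representation $\pi_\beta$ is equivalent to a representation $\varrho$ on $\mathcal H$ that acts trivially on $\mathfrak A(C')$. It extends to an endomorphism of a C\*-algebra containing $\mathcal N(C)$, and it is normal on $\mathcal N(C)$.
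* This algebra contains a unitary $z$ transporting $\varrho$ to a cone spacelike to $C$. Thus $\varrho(X)=z^*Xz$ for $X\in\mathcal N(C)$.
* The endomorphism $\varrho$ has a left inverse $\phi$, and $\phi(z^*\varrho(z))=\lambda_\varrho1$. Finite statistics means $\lambda_\varrho\ne0$.

The left inverse maps $\mathcal N(C)$ into $\mathfrak A(C')'=\mathcal N(C)$, and $\phi(z^*)=\lambda_\varrho z^*$. For $X\in\mathcal N(C)$ we get $\phi(z^*X)=\phi(\varrho(X)z^*)=\lambda_\varrho Xz^*$. The Schwarz inequality then yields
$$\varrho(\phi(X^*X))=z^*\phi(X^*X)z\ \ge\ z^*\phi(z^*X)^*\phi(z^*X)z=|\lambda_\varrho|^2X^*X .$$
So $\varrho\circ\phi$ satisfies (9) with $\kappa=|\lambda_\varrho|^2$. Hence $\lambda_\varrho=0$. □

In particular, none of the $\pi_\beta$ is reached by the Doplicher–Roberts field algebra for cone-localized charges [14], whose sectors have finite statistics.

## 5 Transportable Endomorphisms of the CAR Algebra

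For the free Dirac field, the same mechanism can be described by one-particle operators. We use the notation of [4].

Let $s=d-1\ge2$, and let $\mathcal K=L^2(\mathbb R^s,\mathbb C^r)$ carry a pointwise conjugation $\Gamma$. Write $\overline A:=\Gamma A\Gamma$. Let $h=-i\vec\alpha\cdot\nabla+m\alpha_0$ be the Dirac Hamiltonian of mass $m\ge0$ in selfdual form, so that $\overline h=-h$. Its positive spectral projection $P$ satisfies $\overline P=1-P$ and defines the Fock representation $\pi_P$ of the selfdual CAR algebra.

A *Bogoliubov operator* is an isometry $V=\overline V$ of $\mathcal K$. It induces an endomorphism $\varrho_V$. We call $\dim\ker V^*$ its index and put $S_V:=V^*PV$. The Schatten ideals are denoted by $\mathfrak J_p$, and $\equiv$ means equality modulo $\mathfrak J_2$. We need three known results.

1. The endomorphism $\varrho_V$ is implementable in $\pi_P$ if and only if $PV\overline P\equiv0$, or equivalently $[P,V]\equiv0$. In this case the index $n$ is even or infinite, and $\pi_P\circ\varrho_V\simeq2^{n/2}\cdot\pi_P$ [4].
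2. The representations $\pi_P\circ\varrho_V$ and $\pi_P\circ\varrho_{V'}$ are quasi-equivalent if and only if $S_V^{1/2}\equiv S_{V'}^{1/2}$. This combines the Powers–Størmer–Araki criterion [1] with [4, Lemma 3.2].
3. If $A,B$ are bounded and $A\equiv B$, then $|A|\equiv|B|$ (Araki and Yamagami [3]).

A *cone* in $\mathbb R^s$ is a translate of $\bigcup_{\lambda>0}\lambda B$, where $B$ is an open ball whose closure omits $0$. We write $\chi_R$ for multiplication by the indicator function of $R$.

**Definition 5.1.** A Bogoliubov operator $V$ is *localized* in $R$ if $Vf=f$ whenever $\chi_Rf=0$. It is *transportable* if for every cone $R$ there is a Bogoliubov operator $V_R$ localized in $R$ with $\pi_P\circ\varrho_{V_R}\simeq\pi_P\circ\varrho_V$.

Let $\mathcal L$ be an auxiliary Hilbert space with a conjugation $\Gamma$ and an orthonormal basis $\{g_k,\Gamma g_k\}_{k\ge1}$. Let $P_{\mathcal L}$ be the projection onto the span of the $g_k$, and put $\hat P:=P\oplus P_{\mathcal L}$.

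**Lemma 5.2.** *Let $B$ be a ball. There are implementable Bogoliubov operators localized in $B$ with any even or infinite index. There is also a unitary $W:\mathcal K\oplus\mathcal L\to\mathcal K$ that intertwines the conjugations, fixes all $f\in\mathcal K$ with $\chi_Bf=0$, and satisfies $PW\equiv W\hat P$.*

*Proof.* Choose disjoint cubes $K_n\subset B$, parallel to the axes, with sides $\ell_n$. Choose a unit spinor $v$ with $\alpha_1v=v$. Put
$$e_n(x):=\ell_n^{-s/2}\chi_{K_n}(x)\,e^{iq_nx_1}v,\qquad q_n\in(2\pi/\ell_n)\{1,2,\dots\}.$$
The vectors $e_n,\Gamma e_n$ are orthonormal. Along $p+(q,0,\dots,0)$, $q\to\infty$, the symbol of $P$ tends to $(1+\alpha_1)/2$. So we can choose the $q_n$ with $\|\overline Pe_n\|\le2^{-n}$.

Let $P_0$ project onto the span of the $e_n$, and put $F:=1-P_0-\overline{P_0}$. Then $P\equiv FPF+P_0$. Each required operator is defined as the identity on $F\mathcal K$, and on the remaining basis vectors by one of the following rules and its conjugate:

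* $e_n\mapsto e_{n+l}$ for index $2l$;
* $e_n\mapsto e_{2n}$ for infinite index;
* $e_n\mapsto e_{2n}$ and $g_n\mapsto e_{2n-1}$ for $W$.

The intertwining relations hold exactly when $P$ is replaced by $FPF+P_0$. □

Tensoring these Bogoliubov operators with the identity of a flavour space gives gauge invariant ones. Localized implementable endomorphisms, found in [5] for $d=2$ and $m=0$, thus exist in all higher dimensions and for all masses.

**Theorem 5.3.** *Every implementable Bogoliubov operator is transportable. Conversely:*

a) *A transportable Bogoliubov operator of finite index is implementable. In particular, none has odd index.*

b) *If $m>0$, every transportable Bogoliubov operator is implementable.*

c) *If $m=0$, then in every cone there is a localized transportable Bogoliubov operator $V$ such that $[P,V]\in\mathfrak J_p$ for all $p>2$, but $[P,V]\notin\mathfrak J_2$.*

*Proof.* The first statement follows from result 1 and Lemma 5.2.

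a) For a cone $R$ let $\chi:=1-\chi_R$. By result 2,
$$\chi S_V\chi\equiv\chi S_{V_R}\chi=\chi P\chi .$$
Partition $\mathbb R^s$ into three disjoint cones and the remainder. Any two of these four pieces lie in the complement of one of the cones. Hence $S_V\equiv P$.

It follows that $\overline PS_V^2\overline P=\overline P(S_V-P)^2\overline P$ is trace class. The operator $S_V-S_V^2=V^*P(1-VV^*)PV$ has finite rank. So $|PV\overline P|^2=\overline PS_V\overline P$ is trace class.

b) Let $\chi$ be the indicator function of $\{x_1<0\}$, and let $R$ be a cone on which $x_1\ge1+|x|/2$. The kernel of $\overline P$ decays exponentially away from the diagonal, so $\chi_R\overline P\chi\equiv0$. Therefore
$$PV_R\overline P\chi=P(V_R-1)\chi_R\overline P\chi\equiv0 .$$
Since $S_V^{1/2}\equiv S_{V_R}^{1/2}=|PV_R|$, we obtain $S_V^{1/2}\overline P\chi\equiv0$. The same argument applies to $1-\chi$. Thus $S_V^{1/2}\overline P\equiv0$, that is, $PV\overline P\equiv0$.

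c) The unitary dilations $(D_\lambda f)(x)=\lambda^{-s/2}f(x/\lambda)$ commute with $P$ and $\Gamma$. Put $\lambda_k:=k!$. Fix a unit vector $f\in\overline P\mathcal K$ with momentum support in $1\le|p|\le2$. The vectors $f_k:=D_{\lambda_k}f$ are orthonormal.

Choose balls $B_1,B_2,\dots$ whose closures omit $0$, such that every non-empty open set contains one of them. By the Reeh–Schlieder argument and finite propagation speed, $\overline P\chi_{B_j}\mathcal K$ is dense in $\overline P\mathcal K$. For $j\le l$ choose $h_{jl}$ supported in $B_j$ with
$$\|\overline Ph_{jl}-f\|\le2^{-l},$$
and let $c_l:=\max\{1,\|h_{1l}\|,\dots,\|h_{ll}\|\}$. Divide the positive integers into consecutive blocks $I_l$ of sizes $N_l\ge(2^lc_l)^{2l}$, and define
$$\tau:=\sum_lN_l^{-1/2}\sum_{k\in I_l}g_k\langle f_k,\cdot\,\rangle .$$
Then $\tau=\tau\overline P$. Each block contributes $1$ to $\|\tau\|_2^2$, so $\tau\notin\mathfrak J_2$.

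Given a cone $R$, choose $j$ and $l_0\ge j$ such that the balls $\lambda_kB_j$, for $k\in I_l$ and $l\ge l_0$, are disjoint and contained in $R$. Put
$$t:=\sum_{l\ge l_0}N_l^{-1/2}\sum_{k\in I_l}g_k\langle D_{\lambda_k}h_{jl},\cdot\,\rangle .$$
Its singular values are $N_l^{-1/2}\|h_{jl}\|$, with multiplicities $N_l$. Hence $\|t\|\le1/2$, and for every $p>2$,
$$\|t\|_p^p\le\sum_lN_l^{1-p/2}c_l^p<\infty .$$
Moreover $t=t\chi_R$. We also have $t\overline P\equiv\tau$, because $\sum_{l\ge l_0}\|\overline Ph_{jl}-f\|^2<\infty$.

Let $T:=t+\overline t$, take $W$ from Lemma 5.2 for a ball in $R$, and define
$$\hat V:=\begin{pmatrix}(1-T^*T)^{1/2}\\T\end{pmatrix}:\mathcal K\to\mathcal K\oplus\mathcal L,\qquad V_R:=W\hat V .$$
Then $V_R$ is a Bogoliubov operator localized in $R$, and $[P,V_R]\in\mathfrak J_p$ for all $p>2$.

We compute $S_{V_R}^{1/2}$ modulo $\mathfrak J_2$. Since $T^*T\equiv0$, we have $\hat P\hat V\equiv\binom Pt$. The skew-adjoint operator
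$$K:=\begin{pmatrix}0&Pt^*\\-tP&0\end{pmatrix}$$
lies in $\mathfrak J_4$, so the unitary $e^K$ satisfies $e^K\equiv1+K$. Thus
$$e^K\hat P\hat V\equiv\begin{pmatrix}P+Pt^*t\\t-tP\end{pmatrix}\equiv\begin{pmatrix}P\\\tau\end{pmatrix}.$$
Result 3 now gives
$$S_{V_R}^{1/2}=|PV_R|\equiv|\hat P\hat V|\equiv P+|\tau| .$$

The right side does not depend on $R$, and it is not congruent to $P$. By result 2, the representations $\pi_P\circ\varrho_{V_R}$ are quasi-equivalent to each other but not to $\pi_P$.

Finally, multiply each $V_R$ from the left by an implementable operator of infinite index localized in $R$. This replaces each representation by its countably infinite multiple, so that quasi-equivalence becomes unitary equivalence. The resulting operators have all the asserted properties. □
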